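\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short barycenter proof for GJMS]{A short barycenter proof of existence for the higher order $Q$-curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge1$, and let $(M,g)$ be a closed manifold of dimension $n>2k$ which is locally conformally flat or has $n\le 2k+3$. Mazumdar and Ndiaye proved that a positivity condition on the GJMS operator $P_g$ yields a conformal metric of constant $Q$-curvature of order $2k$, whatever the sign of the mass. We give a short proof. Ordering the weights in a sum of bubbles bounds its energy uniformly in the number of bubbles, with no interaction estimates and no curvature expansion of $P_g$. The Bahri--Coron induction is then carried out on measures, with no selection map. Of the positivity condition we use only that the Green's function is positive.
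\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n$, and let $k$ be an integer with $1\le k<n/2$. Write $\Delta_g=-\operatorname{div}_g\nabla$. The GJMS operator $P_g$ \cite{GJMS,GZ} is a formally self-adjoint differential operator. It differs from $\Delta_g^k$ by an operator of order at most $2k-2$, which vanishes on any open set where $g$ is flat, and it is conformally covariant:
\begin{equation}\label{cov}
P_{\widehat g}(\varphi)=u^{-\frac{n+2k}{n-2k}}P_g(u\varphi)\quad\text{for }\widehat g=u^{\frac4{n-2k}}g .
\end{equation}
The $Q$-curvature of order $2k$ is $Q_g=\frac2{n-2k}P_g(1)$. Up to scaling, the conformal metrics of constant positive $Q$-curvature therefore correspond to the smooth solutions of
\begin{equation}\label{eq}
P_gu=u^{\frac{n+2k}{n-2k}},\qquad u>0\quad\text{in }M.
\end{equation}
Our standing assumption is the following \emph{positivity condition}:
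\begin{equation}\label{pos}
P_g\text{ is invertible and its Green's function satisfies }G_g(x,y)>0\text{ for }x\neq y.
\end{equation}
It forces $M$ to be connected.

For $k=1$, equation \eqref{eq} is the Yamabe problem, solved by Aubin \cite{Aubin} and Schoen \cite{Schoen}. For $k=2$ see Gursky and Malchiodi \cite{GM} and Hang and Yang \cite{HY}, and for locally conformally flat manifolds with small Poincar\'e exponent see Qing and Raske \cite{QR}. For general $k$, Mazumdar and V\'etois \cite{MV} found a minimizing solution assuming \eqref{pos} and the positivity of the Yamabe invariant $Y_k(M,g)$ of order $2k$. When $n\le 2k+3$ or $g$ is locally conformally flat, they also needed the mass of $P_g$ to be positive somewhere. Mazumdar and Ndiaye \cite{MN} removed this last hypothesis by the barycenter technique of Bahri and Coron \cite{BC}. We give a much shorter proof of their theorem, in the following form.

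\begin{theorem}\label{main}
Let $k\ge1$ and let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge2k+1$. Suppose that $n\le 2k+3$ or that $(M,g)$ is locally conformally flat. If \eqref{pos} holds, then \eqref{eq} has a smooth solution. Equivalently, the conformal class of $g$ contains a metric whose $Q$-curvature of order $2k$ is a positive constant.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{MN} assumes in addition that $Y_k(M,g)>0$. We use neither this nor the coercivity of $P_g$. For $n\le2k+3$ we do not use \eqref{cov} either, and $P_g$ may be any formally self-adjoint operator with smooth real coefficients which satisfies \eqref{pos} and differs from $\Delta_g^k$ by terms of order at most $2k-2$. For $k=1$ this gives the theorem of Bahri and Brezis \cite{BB} in dimensions $3,4,5$, for smooth potentials.
\end{remark}

The overall scheme is that of \cite{BC}, as developed in \cite{BB,MaN,MN}. One maps the space $\sB_d$ of barycenters of order $d$ to sums of $d$ bubbles of a small scale $\mu$. If there is no solution, this map into the $d$-th energy sublevel is topologically nontrivial for every $d$, which is absurd for large $d$. The argument of \cite{MN} is shortened in three ways.

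First, we compute no interactions. Normalize the energy so that a Euclidean bubble costs $1$. Suppose that each of our bubbles costs at most $1+\tau$, and is pointwise at least $\kappa$ times any other. H\"older's and Jensen's inequalities, used as in \cite{BB} and \cite[Section 5]{MN}, split the energy of a sum among its terms. We observe that the term with the $i$-th largest weight contributes at most $(1+\tau)/(1+(i-1)\kappa)$. Any positive combination of $d$ bubbles thus has energy at most
\begin{equation}\label{idea}
d+\tau+\tau^2/\kappa .
\end{equation}
This takes the place of the interaction estimates and the case analysis in \cite[Sections 4 and 5]{MN}.

Second, crude bubbles suffice. Since $\kappa\approx\mu^{n-2k}$, the bound \eqref{idea} asks only for $\tau=o(\mu^{(n-2k)/2})$, whereas the mass appears at order $\mu^{n-2k}$. So we need neither Juhl's formulae nor any term of $G_g$ beyond its leading singularity. For $n\le 2k+3$ ordinary normal coordinates are enough.

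Third, we never parametrize functions close to a sum of bubbles. In \v Cech cohomology, the class that drives the induction extends by itself to a weak neighbourhood in the space of measures, so no selection map is needed. The deformation lemma is replaced by one explicit descent step.

We work with the dual functional, as Hang and Yang \cite{HY} did for $k=2$. The descent step is the conditional gradient step of Frank and Wolfe \cite{FW}, and is a discrete relative of the flow in \cite{GM}. Weak distances from a conformal volume to $\sB_d$ were used by Djadli and Malchiodi \cite{DM}. They also appear in the recent work of Chen and Ma \cite{CM}, who treat $k=1$ with an arbitrary potential for $n\ge6$ by a different argument, and rely on \cite{BB} for $n\le5$. Apart from classical facts, the only result we quote is the Struwe decomposition \cite{Struwe,Maz}, which \cite{MN} and \cite{CM} quote as well.

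Section \ref{s2} fixes the variational setting. Section \ref{s3} treats one bubble and Section \ref{s4} a sum of bubbles. Section \ref{s5} contains the topological argument and the proof of Theorem \ref{main}.

\section{Notations and preliminaries}\label{s2}

The hypotheses of Theorem \ref{main} are in force from now on. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $k$ and $(M,g)$, and $a\approx b$ if $a\lesssim b\lesssim a$. Integrals and the norms $\|\cdot\|_s$ refer to $(M,dv_g)$ unless indicated otherwise. We set
\[
\gamma=\frac{n-2k}2,\qquad p=\frac{n+2k}{n-2k},\qquad q=\frac{p+1}p=\frac{2n}{n+2k},\qquad m=\frac{p+1}{p-1}=\frac n{2k}.
\]
With $\mathfrak c^k=\prod_{j=-k}^{k-1}(n+2j)$, the Euclidean bubble of scale $\mu$ is
\[
B_\mu(r)=\Big(\frac{\mu}{\mu^2+\mathfrak c^{-1}r^2}\Big)^{\gamma},\qquad r=|x|.
\]
It solves $\Delta_0^kB_\mu=B_\mu^p$ in $\R^n$, and $\beta:=\int_{\R^n}B_\mu^{p+1}dx$ does not depend on $\mu$.

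The operator $G=P_g^{-1}$ is a classical pseudodifferential operator with principal symbol $|\zeta|_g^{-2k}$. Hence it is bounded from $L^q\subset H^{-k}$ to $H^k\subset L^{p+1}$, and $d_g(x,y)^{2\gamma}G_g(x,y)$ tends to a positive constant at the diagonal (see \cite[Chapter 7]{Taylor}). By \eqref{pos} and compactness,
\begin{equation}\label{green}
G_g(x,y)\approx d_g(x,y)^{-2\gamma}.
\end{equation}
Let $\Theta(f)=\int fGf$ for $f\in L^q$. Our energy is the continuous function
\[
\cJ(f)=\beta^{-1}\Theta(f)^{-m}\qquad\text{on }X=\{f\in L^q:\ f\ge0,\ \|f\|_q=1\}.
\]

Let $\sP$ be the set of probability measures on $M$, with the $1$-Wasserstein distance $\dist$. This distance metrizes weak convergence, its balls are convex, and $\sP$ is compact. We define a continuous map $\nu:X\to\sP$ by $\nu(f)=f^q\,dv_g$.

We shall twice use H\"older's inequality with a remainder, as in \cite{CFL}. If $1<s\le2$ and $a,b\ge0$ are unit vectors of $L^s$, then
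\begin{equation}\label{holder}
\int ab^{s-1}\le1-c_s\|a-b\|_s^2,\qquad c_s=\frac{s-1}4 .
\end{equation}
Indeed $1+\int ab^{s-1}=\int(a+b)b^{s-1}\le\|a+b\|_s$, while the uniform convexity of $L^s$ gives $\|a+b\|_s^2+(s-1)\|a-b\|_s^2\le4$ (see \cite{BCL}).

\begin{lemma}\label{reg}
A nonzero weak solution $v\ge0$ of $P_gv=v^p$ in $H^k$ is smooth and positive.
\end{lemma}

\begin{proof}
This is the usual Brezis--Kato argument. Put $h=v^{p-1}\mathbf 1_{\{v>R\}}$. Since $v=G(v^p)$, we have $\inf v>0$ and $v-G(hv)\in L^\infty$. Let $p+1\le s<\infty$. The H\"older and Hardy--Littlewood--Sobolev inequalities give $\|G(h\varphi)\|_s\le C_s\|h\|_m\|\varphi\|_s$. For large $R$, the map $\varphi\mapsto G(h\varphi)$ is thus a contraction of both $L^{p+1}$ and $L^s$, and so $v\in L^s$. Elliptic regularity does the rest.
\end{proof}

The Struwe decomposition is needed only through the following consequence, which for $k=1$ is derived in the same way in \cite[Section 2]{CM}.

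\begin{proposition}\label{struwe}
Suppose that $v_j\ge0$, that $v_j\rightharpoonup0$ in $H^k$, and that $P_gv_j-v_j^p\to0$ in $H^{-k}$. Then, along a subsequence, $v_j^{p+1}dv_g\rightharpoonup\beta\sum_{i=1}^d\delta_{x_i}$ for some integer $d\ge0$ and some points $x_i\in M$, not necessarily distinct.
\end{proposition}

\begin{proof}
The operator $P_g-\Delta_g^k:H^k\to H^{-k}$ is compact, so $\Delta_g^kv_j-v_j^p\to0$ in $H^{-k}$. Let $M$ be orientable. For such a nonnegative Palais--Smale sequence with weak limit zero, Mazumdar's theorem \cite[Theorem 1.2 of the arXiv version]{Maz} states that, along a subsequence,
\[
v_j=\sum_{i=1}^db_{ij}+o(1)\ \text{ in }H^k\qquad\text{and}\qquad\int v_j^{p+1}\to d\beta .
\]
Here $b_{ij}\ge0$ is the bubble $B_{\mu_{ij}}(d_g(x_{ij},\cdot))$ cut off at a radius $r_{ij}$, with $\mu_{ij}\to0$ and $\mu_{ij}/r_{ij}\to0$. We may assume $x_{ij}\to x_i$. As $(\sum_ib_{ij})^{p+1}\ge\sum_ib_{ij}^{p+1}$, any weak limit of $v_j^{p+1}dv_g$ dominates $\beta\sum_i\delta_{x_i}$. The two measures have the same total mass, so they are equal.

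If $M$ is not orientable, apply this to the lifts of $v_j$ to the orientation cover. The limit on $M$ is again a finite sum of atoms whose masses are multiples of $\beta$.
\end{proof}

\section{Bubbles and error estimate}\label{s3}

Near each $\xi\in M$ we choose a metric $g_\xi=\Lambda_\xi^{2/\gamma}g$. If $n\le2k+3$, we take $\Lambda_\xi=1$. Otherwise $g$ is locally conformally flat, and we let $g_\xi$ be the flat conformal metric with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$. We call this the \emph{flat case}. By Liouville's theorem, the flat conformal metrics near $\xi$ are given in a conformal chart by
\[
a^2\big(1+2b\cdot(x-\xi)+|b|^2|x-\xi|^2\big)^{-2}|dx|^2,\qquad a>0,\ b\in\R^n .
\]
So $g_\xi$ exists and is unique, and $\Lambda_\xi(x)$ is smooth in $(\xi,x)$ near the diagonal.

Fix a small $\rho>0$ and a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Put $\chi_\xi=\chi(d_g(\xi,\cdot))$. For $0<\mu<\rho$ let $U_{\xi,\mu}=\Lambda_\xi B_\mu(d_{g_\xi}(\xi,\cdot))$ near $\xi$, and define on all of $M$
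\[
f_{\xi,\mu}=\chi_\xi U_{\xi,\mu}^p,\qquad V_{\xi,\mu}=Gf_{\xi,\mu},\qquad w_{\xi,\mu}=\big(f_{\xi,\mu}/V_{\xi,\mu}\big)^m .
\]
The functions $V_{\xi,\mu}$ are projected bubbles in the sense of \cite{BC}.

\begin{proposition}\label{one}
As $\mu\to0$, the following hold uniformly in $\xi$.
\begin{enumerate}
\item[(i)] $\|V_{\xi,\mu}-\chi_\xi U_{\xi,\mu}\|_\infty\to0$.
\item[(ii)] $\mu^\gamma\lesssim V_{\xi,\mu}\lesssim\mu^{-\gamma}$ on $M$.
\item[(iii)] $\int w_{\xi,\mu}\le\beta+o(\mu^\gamma)$, and $w_{\xi,\mu}\to0$ uniformly outside any ball of fixed radius about $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the indices and write $r=d_g(\xi,\cdot)$. On $\supp\chi$ we have $U\approx\mu^\gamma(\mu+r)^{-2\gamma}$ and $|\nabla^jU|\lesssim\mu^\gamma(\mu+r)^{-2\gamma-j}$ for $j\le 2k$.

(i) We have $\chi U-V=Ge$, where
\[
e=P_g(\chi U)-\chi U^p=\chi\,(P_gU-U^p)+O(\mu^\gamma).
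\]
In the flat case $P_gU=U^p$ by \eqref{cov}, and so $|Ge|\lesssim\mu^\gamma$.

Now let $n\le2k+3$, so that $\gamma\le3/2$. In normal coordinates at $\xi$ we have $g_{ab}=\delta_{ab}+O(r^2)$. The coefficients of $P_g-\Delta_0^k$ are therefore $O(r^2)$ in order $2k$, $O(r)$ in order $2k-1$, and bounded in lower orders. Hence $|e|\lesssim\mu^\gamma(\mu+r)^{2-n}$. In the integral below, replace both $d_g(x,y)$ and $r(y)$ by the smaller of the two. This gives
\[
|Ge(x)|\lesssim\mu^\gamma\int_M\frac{(\mu+r(y))^{2-n}}{d_g(x,y)^{n-2k}}\,dv_g(y)
\lesssim\mu^\gamma\int_0^{\operatorname{diam}M}(\mu+t)^{1-2\gamma}\,dt\lesssim\mu^{1/2}.
\]

(ii) The upper bound follows from (i). On $\{r<\mu\}$ we have $f\approx\mu^{\gamma-n}$. Integrating \eqref{green} against $f$ over this ball alone gives
\begin{equation}\label{lower}
V\gtrsim\mu^\gamma(\mu+r)^{-2\gamma}\gtrsim\mu^\gamma\quad\text{on }M.
\end{equation}

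(iii) The function $w$ vanishes outside $\supp\chi$. On $\supp\chi$, the ratio $U/V$ is bounded by \eqref{lower}, and $\chi U/V\le1+o(1)/V$ by (i). Since $t\mapsto t^m$ is Lipschitz on bounded intervals,
\[
w=U^{p+1}(\chi U/V)^m\le U^{p+1}\big(1+o(1)/V\big)\le U^{p+1}+o(1)\,U^p .
\]
This proves the second assertion. For the first, note that $\int_{\supp\chi}U^p\lesssim\mu^\gamma$ and $U^{p+1}dv_g=B_\mu^{p+1}dv_{g_\xi}$. The integral of the latter over $\supp\chi$ is at most $\beta$ in the flat case. If $n\le2k+3$, it is at most $\int_{\R^n}(1+Cr^2)B_\mu^{p+1}dx=\beta+O(\mu^2)$, and $\mu^2=o(\mu^\gamma)$.
\end{proof}

\section{Energy estimate}\label{s4}

Let $\sB_d\subset\sP$ be the compact set of measures supported on at most $d$ points, with $\sB_0=\emptyset$ and $\sB_1=M$. The set $Z_d=\sB_d\setminus\sB_{d-1}$ is a manifold of dimension
\[
N_d=d(n+1)-1,
\]
with the atoms and their weights as local coordinates. We view the $d$-th symmetric product of $M$ as the compact set $S_d=\{\frac1d\sum_{i=1}^d\delta_{\xi_i}:\xi_i\in M\}\subset\sP$. Forgetting the weights defines a continuous map
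\[
\pi:Z_d\to S_d,\qquad\sum_{i=1}^d a_i\delta_{\xi_i}\mapsto\frac1d\sum_{i=1}^d\delta_{\xi_i}.
\]
For $\sigma\in\sP$, let $\sF_\mu(\sigma)\in X$ be the function $\int_Mf_{\xi,\mu}\,d\sigma(\xi)$ divided by its $L^q$ norm. It is continuous in $(\mu,\sigma)$, because $f_{\xi,\mu}(x)$ is continuous in $(\xi,\mu,x)$.

\begin{proposition}\label{many}
\leavevmode
\begin{enumerate}
\item[(i)] There is a function $\eta(\mu)$, tending to $0$ as $\mu\to0$, such that $\cJ\circ\sF_\mu\le d+\eta(\mu)$ on $\sB_d$ for every $d\ge1$.
\item[(ii)] Fix $d$. If $\mu_j\to0$, $\sigma_j\in\sB_d$ and $\cJ(\sF_{\mu_j}(\sigma_j))\to d$, then $\sigma_j\in Z_d$ for large $j$, and $\dist\big(\nu(\sF_{\mu_j}(\sigma_j)),\pi(\sigma_j)\big)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition \ref{one} there are $\kappa\approx\mu^{2\gamma}$ and $0<\tau=o(\mu^\gamma)$ such that
\[
V_{\xi',\mu}\ge\kappa V_{\xi,\mu}\ \text{ on }M\qquad\text{and}\qquad\int w_{\xi,\mu}\le\beta(1+\tau)\qquad\text{for all }\xi,\xi'\in M.
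\]
It suffices to consider $\sigma\in Z_d$. Write $f=\sF_\mu(\sigma)=\sum_{i=1}^da_if_{\xi_i,\mu}$, with the terms ordered so that $a_1\ge\dots\ge a_d>0$. Put
\[
u=Gf=\sum_{i=1}^da_iV_{\xi_i,\mu},\qquad\theta_i=\frac{a_iV_{\xi_i,\mu}}u,\qquad h=\Big(\frac fu\Big)^m .
\]
In the sum defining $u$, each of the first $i-1$ terms is at least $\kappa$ times the $i$-th. Hence $\theta_i\le1/(1+(i-1)\kappa)$. Also $\sum\theta_i=1$ and $f/u=\sum\theta_if_{\xi_i,\mu}/V_{\xi_i,\mu}$. By Jensen's inequality,
\begin{equation}\label{key}
h\le\sum_{i=1}^d\theta_iw_{\xi_i,\mu}\le\sum_{i=1}^d\frac{w_{\xi_i,\mu}}{1+(i-1)\kappa}.
\end{equation}

Let $s=2/q\in(1,2)$, and consider the unit vectors $a=(fu/\Theta(f))^{1/s}$ and $b=(h/\int h)^{1/s}$ of $L^s$. Since $m(1-q/2)=q/2$,
\begin{equation}\label{ab}
ab^{s-1}=tf^q,\qquad\text{where }t=\Big(\frac{\beta\cJ(f)}{\int h}\Big)^{1-q/2}.
\end{equation}
Integrating and using H\"older's inequality, we get $t\le1$. With \eqref{key} this yields
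\begin{equation}\label{sum}
\cJ(f)\le\frac1\beta\int h\le\sum_{i=0}^{d-1}\frac{1+\tau}{1+i\kappa}\le d+\tau\Big(1+\frac\tau\kappa\Big).
\end{equation}
For the last step, note that only the terms with $i<\tau/\kappa$ exceed $1$, and they do so by at most $\tau$. Thus $\eta=\tau+\tau^2/\kappa$ will do.

(ii) By (i), $\sigma_j\notin\sB_{d-1}$ for large $j$. We keep the notation above and omit the index $j$. By \eqref{sum}, $\int h\to\beta d$ and $t\to1$. Then \eqref{ab} and \eqref{holder} give
\[
\Big\|tf^q-\frac h{\int h}\Big\|_1=\|(a-b)b^{s-1}\|_1\le\|a-b\|_s\le\Big(\frac{1-t}{c_s}\Big)^{1/2}\to0 .
\]
Take any subsequence along which each $\xi_i$ converges, say to $x_i$. By \eqref{key} and Proposition \ref{one}(iii), every weak limit of $h\,dv_g$ is dominated by $\beta\sum\delta_{x_i}$. It has total mass $\beta d$, so it equals this measure. Hence $\nu(f)$ and $\pi(\sigma)$ both converge to $\frac1d\sum\delta_{x_i}$.
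\end{proof}

\section{Existence via the Bahri--Coron technique}\label{s5}

In this section we assume that \emph{equation \eqref{eq} has no smooth solution}. We write $\sW^c=\{f\in X:\cJ(f)<c\}$.

\begin{lemma}[A descent step]\label{descent}
There is a continuous map $T:X\to X$ with the following properties.
\begin{enumerate}
\item[(i)] $T$ is homotopic to the identity through maps that do not increase $\cJ$.
\item[(ii)] If $\cJ(f_j)$ and $\cJ(Tf_j)$ have the same finite limit, then this limit is an integer $d\ge1$, and $\dist(\nu(f_j),S_d)\to0$.
\item[(iii)] $\cJ\ge1$ on $X$. If $[a,b]$ contains no integer, then $T^L(\sW^b)\subset\sW^a$ for all large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K$ be the norm of $G:L^q\to L^{p+1}$. For $f\in X$ put
\[
u=Gf,\qquad\ell=\|u\|_{p+1}\in[\Theta(f),K],\qquad f^*=(u/\ell)^p\in X,\qquad\varphi=f^*-f .
\]
Since $u=\ell\,(f^*)^{q-1}$, inequality \eqref{holder} gives
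\begin{equation}\label{gap}
\ell-\Theta(f)=\int\varphi u\ge c_q\Theta(f)\|\varphi\|_q^2 .
\end{equation}
Let $t_f=c_q\Theta(f)/K\in(0,1)$. For $0\le t\le t_f$ we obtain
\begin{equation}\label{gain}
\Theta(f+t\varphi)\ge\Theta(f)+2t\int\varphi u-t^2K\|\varphi\|_q^2\ge\Theta(f)+t\,c_q\Theta(f)\|\varphi\|_q^2 .
\end{equation}
The function $f+t\varphi$ is a convex combination of $f$ and $f^*$. So it is nonnegative with norm in $(0,1]$, and normalizing it can only increase $\Theta$. Let $Tf$ be the normalization of $f+t_f\varphi$. Letting $t$ run from $0$ to $t_f$ gives the homotopy.

(ii) Call the limit $c$. It is positive because $\Theta\le K$. Both $\Theta(f_j)$ and $\Theta(Tf_j)$ tend to $(\beta c)^{-1/m}$, so $\|\varphi_j\|_q\to0$ by \eqref{gain}. The equality in \eqref{gap} then gives $\ell_j^{-m}\to\beta c$. The functions $v_j=\ell_j^{-p/(p-1)}u_j\ge0$ are bounded in $H^k$ and satisfy
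\[
P_gv_j-v_j^p=-\ell_j^{-p/(p-1)}\varphi_j\to0\ \text{ in }L^q,\qquad v_j^{p+1}=\ell_j^{-m}(f_j^*)^q=\beta c\,f_j^q+o(1)\ \text{ in }L^1.
\]
Any weak limit $v$ of $(v_j)$ solves $P_gv=v^p$, and so vanishes by Lemma \ref{reg} and our assumption. Now apply Proposition \ref{struwe} to an arbitrary subsequence.

(iii) For $f\in X$ the sequence $\cJ(T^jf)$ is nonincreasing, and by (ii) its limit is at least $1$. Also by (ii), $\cJ-\cJ\circ T$ has a positive lower bound on $\{a\le\cJ\le b\}$.
\end{proof}

From here on $H^*$ is \v Cech (Alexander--Spanier) cohomology with $\Z_2$ coefficients, and $\partial$ is the connecting homomorphism. This theory agrees with singular cohomology on manifolds and CW complexes. We use three of its standard properties \cite[Chapter 6]{Spanier}.
\begin{enumerate}
\item[(H1)] A class on a closed subset of a compact metric space extends to a neighbourhood.
\item[(H2)] If a metric space $D$ is the union of open sets $A$ and $O$, then $H^*(D,A)=H^*(O,O\cap A)$. Thus $H^*(O)$ acts on $H^*(D,A)$ by cup product, naturally in $(D,A,O)$.
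\item[(H3)] For a compact metric pair $(E,E')$ we have $H^*(E,E')=\varinjlim H^*(E,A)=H^*_c(E\setminus E')$, where $A$ runs over the open neighbourhoods of $E'$. In the limit, (H2) gives the usual action of $H^*(E\setminus E')$ on $H_c^*(E\setminus E')$.
\end{enumerate}

The next lemma is a cohomological form of the relation found in \cite{BC} between the orientation classes of $\sB_{d-1}$ and $\sB_d$. Note that $N_{d-1}+1=N_d-n$.

\begin{lemma}\label{top}
For each $d\ge1$ there is a class $\omega\in H^n(S_d)$ with the following property. If $d=1$, then $\omega\ne0$. If $d\ge2$, then the composition
\[
H^{N_{d-1}}(\sB_{d-1})\xrightarrow{\ \partial\ }H_c^{N_d-n}(Z_d)\xrightarrow{\ \pi^*\omega\,\smile\ }H_c^{N_d}(Z_d)\longrightarrow H^{N_d}(\sB_d)
\]
is injective, where $H^*_c(Z_d)$ is identified with $H^*(\sB_d,\sB_{d-1})$.
\end{lemma}

\begin{proof}
Fix $x_0\in M$, and let $\phi:M\to\Sph^n$ collapse the complement of a small ball about $x_0$ to the base point. Let $SP(\Sph^n)$ be the infinite symmetric product, that is, the free commutative monoid on $\Sph^n$ with the base point as zero. By the Dold--Thom and Hurewicz theorems \cite[Section 4.K]{Hatcher}, the generator of $H^n(\Sph^n)$ extends to a class $\iota$ on $SP(\Sph^n)$. Define
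\[
\Phi:S_d\to SP(\Sph^n),\quad\frac1d\sum\delta_{\xi_i}\mapsto\sum\phi(\xi_i),\qquad\text{and}\qquad\omega=\Phi^*\iota .
\]
Shrinking the ball changes $\Phi$ by a homotopy, so it does not change $\omega$. For $d=1$ we have $\omega\neq0$, since $\phi$ has degree one modulo $2$.

Let $d\ge2$, and let $Y\subset Z_d$ be the closed submanifold of measures with an atom at $x_0$. It has codimension $n$. It is connected, because $M\setminus\{x_0\}$ is a connected manifold of dimension at least $3$ and so has connected configuration spaces. The compact set $\sB_{d-1}\cup Y$ is the union of the segments joining $\delta_{x_0}$ to $\sB_{d-1}$, and is therefore contractible. By (H3),
\begin{equation}\label{cone}
H^j(\sB_{d-1})\to H_c^{j+1}(Y),\quad\alpha\mapsto(\partial\alpha)|_Y,\quad\text{is an isomorphism for }j\ge1 .
\end{equation}
In particular $H^{N_d-1}(\sB_{d-1})=0$, since $\dim Y<N_d$. By exactness, the last arrow in the statement is injective.

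Let $0\ne\alpha\in H^{N_{d-1}}(\sB_{d-1})$. The class $\partial\alpha$ comes from $H_c^*(Z')$ for some relatively compact open set $Z'\subset Z_d$. The atoms of the measures in $Z'$ are uniformly separated. Shrink the ball until it contains at most one atom of each of these measures. Then $\Phi\circ\pi$ maps $Z'$ into $\Sph^n$, and $\phi(x_0)$ is a regular value with preimage $Y\cap Z'$. So $\pi^*\omega|_{Z'}$ is Poincar\'e dual to $Y\cap Z'$, and
\[
\langle\pi^*\omega\smile\partial\alpha,[Z_d]\rangle=\langle(\partial\alpha)|_Y,[Y]\rangle .
\]
By \eqref{cone}, $(\partial\alpha)|_Y$ is a nonzero compactly supported class of top degree on the connected manifold $Y$. The right-hand side is therefore nonzero.
\end{proof}

Fix $\mu_0$ such that $\eta<1/2$ on $(0,\mu_0]$. By Proposition \ref{many}(i), the maps
\[
\sF_\mu:\sB_d\to\sW^{d+1/2},\qquad0<\mu\le\mu_0,
\]
are well defined for every $d$. For each $d$ they are homotopic to one another.

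\begin{proposition}\label{essential}
For all $d\ge1$ and $0<\mu\le\mu_0$, the map $\sF_\mu^*:H^{N_d}(\sW^{d+1/2})\to H^{N_d}(\sB_d)$ is nonzero.
\end{proposition}

\begin{proof}
We argue by induction on $d$. The assertion does not depend on $\mu$, so we may choose $\mu$ afresh at each step. By (H1), extend $\omega$ to $\mathscr N=\{\sigma\in\sP:\dist(\sigma,S_d)<r\}$ for some $r>0$. For $0<\varepsilon<1/2$, the set $D=\sW^{d+\varepsilon}$ is the union of the open sets
\[
A=\{f\in D:\cJ(Tf)<d-\varepsilon\}\qquad\text{and}\qquad O=\{f\in D:\cJ(Tf)>d-2\varepsilon\}.
\]
On $O$, both $\cJ$ and $\cJ\circ T$ lie within $2\varepsilon$ of $d$. Take $\varepsilon$ small, then take $\mu<\min(\varepsilon,\mu_0)$ with $\eta(\mu)<\varepsilon$, and write $F=\sF_\mu|_{\sB_d}$. By Lemma \ref{descent}(ii) and Proposition \ref{many} we then have:
\begin{enumerate}
\item[(a)] $\nu(O)\subset\mathscr N$;
\item[(b)] $F(\sB_d)\subset D$ and $F(\sB_{d-1})\subset\sW^{d-1/2}\subset A$;
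\item[(c)] $F^{-1}(O)\subset Z_d$, and $\dist(\nu\circ F,\pi)<r$ on $F^{-1}(O)$.
\end{enumerate}
By (a), the class $\nu^*\omega\in H^n(O)$ is defined. By (c), the segments from $\nu\circ F$ to $\pi$ stay in $\mathscr N$, so
\begin{equation}\label{same}
F^*\nu^*\omega=\pi^*\omega\quad\text{on }F^{-1}(O).
\end{equation}

By Lemma \ref{descent}(iii), choose $L$ with $T^L(\sW^{d+1/2})\subset D$ and $T^L(\sW^{d-\varepsilon})\subset\sW^{d-1/2}$. It suffices to find $\zeta\in H^{N_d}(D)$ with $F^*\zeta\ne0$. Indeed, $T^L\circ F$ is homotopic to $F$ in $D$, so the class $(T^L)^*\zeta\in H^{N_d}(\sW^{d+1/2})$ also pulls back to $F^*\zeta$.

If $d=1$, then $O=D$ because $\cJ\ge1$. Take $\zeta=\nu^*\omega$. By \eqref{same}, $F^*\zeta=\omega\ne0$.

If $d\ge2$, the induction hypothesis gives a class in $H^{N_{d-1}}(\sW^{d-1/2})$ whose pull-back $\alpha\in H^{N_{d-1}}(\sB_{d-1})$ under $F$ is nonzero. Pull the same class back by $T^{L+1}:A\to\sW^{d-1/2}$, and call the result $\widetilde\alpha\in H^{N_{d-1}}(A)$. Since $T^{L+1}$ is homotopic to the identity on $\sW^{d-1/2}$, we have $(F^*\widetilde\alpha)|_{\sB_{d-1}}=\alpha$. Using (H2), form the class
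\[
\nu^*\omega\smile\partial\widetilde\alpha\in H^{N_d}(D,A),
\]
and let $\zeta$ be its image in $H^{N_d}(D)$. Pull this relative class back to $(\sB_d,F^{-1}(A))$ and restrict it to $(\sB_d,\sB_{d-1})$. By \eqref{same}, (H2) and (H3), the result is $\pi^*\omega\smile\partial\alpha\in H_c^{N_d}(Z_d)$. Thus $F^*\zeta$ is the image of $\alpha$ under the composition in Lemma \ref{top}, and it is nonzero.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Suppose that \eqref{eq} has no smooth solution. The function $\cJ\circ\sF_{\mu_0}$ is continuous on the compact set $\sP$, so it is bounded by some integer $d\geq1$. The map $\sF_{\mu_0}:\sB_d\to\sW^{d+1/2}$ then factors through the convex set $\sP$. It therefore induces zero in cohomology of positive degree, which contradicts Proposition \ref{essential}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. (9) \textbf{55} (1976), 269--296.

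\bibitem{BB} A. Bahri and H. Brezis, \emph{Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, in: Topics in geometry, Progr. Nonlinear Differential Equations Appl. 20, Birkh\"auser, 1996, 1--100.

\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.

\bibitem{CFL} E. A. Carlen, R. L. Frank and E. H. Lieb, \emph{Stability estimates for the lowest eigenvalue of a Schr\"odinger operator}, Geom. Funct. Anal. \textbf{24} (2014), 63--84.

\bibitem{CM} H. Chen and L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials} (2026), arXiv:2610.34417.

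\bibitem{DM} Z. Djadli and A. Malchiodi, \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. (2) \textbf{168} (2008), 813--858.

\bibitem{FW} M. Frank and P. Wolfe, \emph{An algorithm for quadratic programming}, Naval Res. Logist. Quart. \textbf{3} (1956), 95--110.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{GM} M. J. Gursky and A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 2137--2173.

\bibitem{HY} F. Hang and P. C. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. \textbf{69} (2016), 1452--1491.

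\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{MaN} M. Mayer and C. B. Ndiaye, \emph{Barycenter technique and the Riemann mapping problem of Cherrier--Escobar}, J. Differential Geom. \textbf{107} (2017), 519--560.

\bibitem{Maz} S. Mazumdar, \emph{Struwe's decomposition for a polyharmonic operator on a compact Riemannian manifold with or without boundary}, Commun. Pure Appl. Anal. \textbf{16} (2017), 311--330; arXiv:1603.07953.

\bibitem{MN} S. Mazumdar and C. B. Ndiaye, \emph{Barycenter technique for the higher order $Q$-curvature equation} (2026), arXiv:2603.06249.

\bibitem{MV} S. Mazumdar and J. V\'etois, \emph{Existence results for the higher-order $Q$-curvature equation}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Paper No. 151.

\bibitem{QR} J. Qing and D. Raske, \emph{On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds}, Int. Math. Res. Not. (2006), Art. ID 94172.

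\bibitem{Schoen} R. Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.

\bibitem{Spanier} E. H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{Struwe} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations II. Qualitative studies of linear equations}, Applied Mathematical Sciences 116, Springer, 1996.

\end{thebibliography}
\end{document}
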